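\documentclass[10pt,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\zb}{\bar\zeta}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cc}{{\rm c.c.}}

\begin{document}

\title{Rotating black holes in conformal gravity that are not conformally stationary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain exact rotating charged black holes in $W^2$-conformal gravity whose time dependence cannot be removed by a conformal transformation. The only source is a Maxwell field. The first family is governed by one linear equation on the sphere. It contains a Kerr--Vaidya type metric, as well as black holes of every higher multipole order with no continuous symmetry. The second family, also in closed form, relaxes exponentially to a stationary rotating black hole. The cylindrical case gives dynamical black strings. We determine all conformal Killing vectors of these spacetimes, and none generates a time translation. By contrast, the known rotating Friedmann--Robertson--Walker solutions of the theory are rescaled stationary metrics.
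\end{abstract}

\maketitle

\section{Introduction}

Weyl's geometry of 1918 compares lengths at different points by means of a one-form \cite{weyl}. Its local scale symmetry survives in $W^2$-conformal gravity, whose field equation is due to Bach \cite{bach}. In this theory $g$ and $\Omega^2g$ describe the same state. A spacetime is therefore dynamical only if no metric in its conformal class is stationary.

The stationary black holes of the theory are well studied. Riegert found the spherical electrovacuum solutions and proved that they are locally conformally static \cite{rie}. Mannheim and Kazanas found rotating charged solutions \cite{mk}, whose thermodynamics was developed by Liu and L\"u \cite{liulu}. Said et al.\ treated the cylindrical case \cite{said}.

Zhang, Zhang and Li presented spherical, rotating and cylindrical black holes in a Friedmann--Robertson--Walker (FRW) universe with an arbitrary scale factor $B(t)$ \cite{zzl}. The substitution $dt=B\,d\eta$ turns each of these black holes into $B^2$ times a stationary metric, so their evolution is a gauge effect. Jizba and Lehe\v{c}kov\'a classified Vaidya-type solutions with spherical, planar and hyperbolic symmetry \cite{jl}. Without null dust these again fall under Riegert's argument, and the Kerr--Vaidya analogue was left for future work. Other known solutions include twisting type N metrics \cite{np} and homogeneous, Kundt and Robinson--Trautman metrics \cite{llpv,ppps}. The Bach tensor of general twisting metrics is studied in \cite{tc}. To our knowledge, no exact rotating black hole of conformal gravity has been found that is not conformally stationary.

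Here we construct such black holes. The simplest one reads
\be
ds^2=\rho^2d\Omega^2+2\sigma\,(dr-a\sin^2\theta\,d\varphi)
-\left[1+3n-\frac{4n\,(vr+a^2\cos^2\theta)}{\rho^2}\right]\sigma^2,
\qquad {\cal A}=\frac{qr}{\rho^2}\,\sigma,
\label{kv}
\en
where $\sigma=dv-a\sin^2\theta\,d\varphi$, $\rho^2=r^2+a^2\cos^2\theta$ and $q^2=6\alpha n(n-2)$. The constants $a$ and $n\neq0$ are free, and $\alpha$ is the gravitational coupling. We extend (\ref{kv}) to all multipoles and to black strings, and we find a second family whose final state rotates.

We borrow three ideas. The null frame is that of Kerr and of Debney, Kerr and Schild \cite{kerr,dks,book}. The reduction to a linear equation for the twist follows the method of Robinson, Robinson and Zund in Einstein gravity \cite{rrz}. Finally, the Bach tensor of an Einstein--Weyl space is known to be determined by its Faraday two-form \cite{ps,cal}. We extend that relation to a class of Weyl connections whose Ricci tensor has the form of null radiation.

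In Section II we reduce the field equations. Section III contains the rotating black holes and Section IV the cylindrical solutions. In Section V we determine the conformal symmetries and locate the horizons. Section VI concludes, and two appendices give the curvature calculations.

\section{Twisting spacetimes in conformal gravity}

We use the signature $(-+++)$ and the normalization of \cite{zzl}. For a Maxwell field ${\cal F}=d{\cal A}$ in Gaussian units, the field equations read
\be
-2\alpha\,C_{ab}={\cal T}_{ab}[{\cal F}],\qquad \nabla^a{\cal F}_{ab}=0,
\label{fe}
\en
where
\be
C_{ab}=\left(\nabla^c\nabla^d+\tfrac12R^{cd}\right)W_{acbd},\qquad
{\cal T}_{ab}[F]=F_{ac}F_b{}^c-\tfrac14g_{ab}F_{cd}F^{cd}.
\en

Take a three-manifold with coordinates $(t,\zeta,\zb)$ and a real one-form $\lambda$ with $\lambda\wedge d\zeta\wedge d\zb\neq0$. Define three derivatives, a real function $\Sigma$ and a complex function $b$ by
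\be
df=\dot f\,\lambda+\pa f\,d\zeta+\pb f\,d\zb,\qquad
d\lambda=2i\Sigma\,d\zeta\wedge d\zb+(b\,d\zeta+\bar b\,d\zb)\wedge\lambda .
\en
Let $\psi,Q,\mu$ be complex functions, and assume $\dot b=\dot\psi=\dot Q=0$. With a fourth coordinate $r$, put
\be
G=\psi-b,\qquad A=\psi+G,\qquad \kappa=\pb G,\qquad z=r+i\Sigma .
\en
Our ansatz for the metric and for an auxiliary one-form $w$ is
\be
ds^2=2|z|^2d\zeta\,d\zb-2\lambda\nu,\qquad
\nu=dr+Yd\zeta+\bar Yd\zb+H\lambda,
\label{ans}
\en
\be
Y=-i\pa\Sigma-\bar zA,\qquad
H=\re\!\left(3Q-\kappa+\frac{2\mu}{z}\right),\qquad
w=\psi\,d\zeta+\bar\psi\,d\zb-2\,\re\!\left(\frac Qz\right)\lambda .
\en

\medskip\noindent{\bf Proposition.} {\it Suppose that, for a real constant $k$,}
\begin{gather}
\pb Q=2\bar GQ,\qquad \pb\mu=(\bar\psi+3\bar G)\mu,\qquad \pa\kappa=2G\kappa,\qquad \im\pa\bar\psi=\im Q,
\label{e1}\\
2\dot\mu=2Q(Q-\bar\kappa)-k|Q|^2,
\label{e2}\\
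\re\!\left[(\pa-A)(\pb-\bar A)\Sigma\right]+2\Sigma\,\re(2Q-\kappa)+2\,\im\mu=0 .
\label{e3}
\end{gather}
{\it Then $F=dw$ obeys the Maxwell equations, and}
\be
C_{ab}=-(1+k)\,{\cal T}_{ab}[F].
\label{main}
\en
{\it Hence, if $\alpha(1+k)\geq0$, the metric (\ref{ans}) and ${\cal A}=\sqrt{2\alpha(1+k)}\,w$ solve (\ref{fe}).}
\medskip

The proof is given in Appendices A and B. It also shows that $\pa_r$ is a principal null direction of $F$ and a repeated one of the Weyl tensor. Up to numerical factors, the Coulomb components are
\be
\phi_1=\frac{Q}{z^2},\qquad \Psi_2=\frac{2\mu}{z^3}+\frac{Q}{z^2}.
\label{coul}
\en

To exhibit global regularity, let $h=2\,d\zeta\,d\zb/P^2$ with $P=(1+K\zeta\zb)/\sqrt2$. This metric has Gaussian curvature $K$, and we denote its Laplacian by $\Delta$. Set $\lambda=P\hat\lambda$, $z=\hat z/P$, $Q=\hat Q/P^2$, $\kappa=\hat\kappa/P^2$ and $\mu=\hat\mu/P^3$. Then (\ref{ans}) becomes
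\be
ds^2=|\hat z|^2h-2\hat\lambda\hat\nu,\qquad
\hat\nu=d\hat r-\left[\left(i\pa\hat\Sigma+\bar{\hat z}\,(A+\pa\ln P)\right)d\zeta+\cc\right]
+\re\!\left(3\hat Q-\hat\kappa+\frac{2\hat\mu}{\hat z}\right)\hat\lambda .
\label{hat}
\en
For a function $f$ on the surface we write $d^cf=i(f_\zeta\,d\zeta-f_{\zb}\,d\zb)$. On the sphere we take $\zeta=e^{i\varphi}\tan(\theta/2)$, so that $d^c\cos\theta=\sin^2\theta\,d\varphi$.

\section{Dynamical rotating black holes in conformal gravity}

\subsection{Static final state}

Let $\Phi$ be a real function on the surface, and let $n\neq0$ and $c$ be real constants. Choose
\be
\hat\lambda=dt+d^c\Phi,\qquad \psi=0,\qquad \hat Q=\frac n2,\qquad \hat\mu=c\,(t-i\Phi).
\en
Then $G=A=-b=-\pa\ln P$, $\hat\kappa=-K/2$ and $\hat\Sigma=-\Delta\Phi/2$. Since $\pb(t-i\Phi)=0$, the equations (\ref{e1}) hold. Equation (\ref{e2}) only fixes $k$, through $(1+k)n^2=3n^2+2Kn-8c$. Equation (\ref{e3}) becomes
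\be
\Delta^2\Phi+(4n+2K)\,\Delta\Phi+8c\,\Phi=0 .
\label{lin}
\en
We put $v=-t$ and drop the hats. Every solution of the linear equation (\ref{lin}) thus gives an exact solution of (\ref{fe}),
\be
ds^2=(r^2+\Sigma^2)\,h+2\sigma\,(dr-d^c\Sigma)
-\left[K+3n-\frac{4c\,(vr+\Phi\Sigma)}{r^2+\Sigma^2}\right]\sigma^2,
\qquad {\cal A}=\frac{qr\,\sigma}{r^2+\Sigma^2},
\label{one}
\en
with
\be
\sigma=dv-d^c\Phi,\qquad \Sigma=-\tfrac12\Delta\Phi,\qquad q^2=2\alpha\,(3n^2+2Kn-8c).
\label{charge}
\en
The fields are smooth except where $r=\Sigma=0$. For an eigenfunction with $\Delta\Phi=-N\Phi$ we have
\be
8c=N(4n+2K-N),\qquad q^2=2\alpha\,(n-N)(3n+2K-N).
\label{eig}
\en

To find the final state, set $v=e^T$ and $r=vR$. In the metric $ds^2/v^2$, the functions $\Phi$ and $\Sigma$ appear only multiplied by $e^{-T}$. On compact intervals of $R\neq0$, this metric therefore converges with all derivatives, at the rate $e^{-T}$, to
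\be
R^2h+2\,dT\,dR-f\,dT^2,\qquad f=K+3n-\frac{4c}{R}-2R .
\label{static}
\en
Writing $f=f_{-1}/R+f_0+f_1R$, we see that (\ref{charge}) is $q^2=\frac{2\alpha}{3}(f_0^2-K^2-3f_{-1}f_1)$. For $K=1$ this is the known charge relation of the static solution \cite{rie,zzl}. The limit (\ref{static}) has a black hole horizon $R_-$ and a cosmological horizon $R_+$ when
\be
c>0,\qquad K+3n>\sqrt{32c},\qquad
R_\pm=\tfrac14\left[K+3n\pm\sqrt{(K+3n)^2-32c}\,\right].
\label{bh}
\en

Now we take $K=1$ and $N=l(l+1)$, and discuss the cases separately.

For $l=1$ we have $\Phi=\Sigma=a\cos\theta$ and $c=n$, which gives (\ref{kv}). Its mass function $2nv$ grows linearly while $a$ stays constant, so the ratio of the two decays. The Kerr--Vaidya metric of Einstein gravity needs a source that violates the energy conditions \cite{gkb}. Here the source is the Kerr--Newman electromagnetic potential alone. For $\alpha>0$, the conditions (\ref{bh}) and $q^2>0$ hold when $n>(13+4\sqrt{10})/9$. For example, $n=3$ gives $R_-=2$, $R_+=3$ and $q^2=18\alpha$.

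Negative $n$ gives every positive value of $q^2/\alpha$. In that case the horizon lies at negative $r$, and $v$ is a retarded time for the exterior.

For $l\geq2$, $\Phi$ is any real spherical harmonic of degree $l$, with arbitrary amplitude. For $\alpha>0$, (\ref{eig}) shows that (\ref{bh}) and $q^2>0$ hold for all sufficiently large $n$. To first order in $\Phi$, these solutions are odd-parity algebraically special perturbations, analogous to those of Couch and Newman \cite{cn}. Equation (\ref{one}) completes them to all orders.

\subsection{Rotating final state}

Take $K=1$, a real constant $\varepsilon$, an angle $0<\chi<\pi/2$, and the nowhere vanishing function
\be
U=\cos\chi+i\sin\chi\cos\theta=|U|e^{i\vartheta}.
\en
Since $PU=(e^{i\chi}+e^{-i\chi}\zeta\zb)/\sqrt2$, we have $\pa\pb\ln(PU)=1/(2P^2U^2)$. Choose $k=0$ and
\be
\hat\lambda=dt-4t\,(\pa\ln\bar U\,d\zeta+\cc),\qquad \psi=3\,\pa\ln\bar U,\qquad
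\hat Q=\frac{3}{2U^2},\qquad \hat\mu=\frac{3t}{U^4}-2\varepsilon .
\label{data2}
\en
Then $b=\pa\ln(P\bar U^4)$, $G=-\pa\ln(P\bar U)$ and $(\pa-b)(Pt)=0$. Moreover
\be
\kappa=-\frac1{2P^2\bar U^2},\qquad Q=-3\bar\kappa,\qquad
\Sigma=-4Pt\,\im\kappa,\qquad \mu=12Pt\,\bar\kappa^2-\frac{2\varepsilon}{P^3}.
\en
The equations (\ref{e1}) follow by differentiation, and both sides of (\ref{e2}) equal $24\bar\kappa^2$.

To check (\ref{e3}), note that $A-b=2G$ and $(\pa-2G)\kappa=0$. Also, $[\pa-2G,\pb-2\bar G]=4i\,\im\kappa$ on functions independent of $t$. Hence
\be
(\pa-A)(\pb-\bar A)\Sigma=-4Pt\,(\pa-2G)(\pb-2\bar G)\,\im\kappa=-8Pt\,\kappa\,\im\kappa .
\en
The three terms of (\ref{e3}) are therefore $-8$, $56$ and $-48$ times $Pt\,\re\kappa\,\im\kappa$, and they cancel.

We introduce coordinates $T$ and $\xi$ by
\be
t=-e^T|U|^4,\qquad \hat z=\frac{2t}{|U|^2}\left(\xi-e^{-2i\vartheta}\right),
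\en
and we define
\be
\varrho^2=\xi^2-2\xi\cos2\vartheta+1,\qquad
\Pi=\frac{\sin2\chi\,\sin^2\theta}{2|U|^2}=\frac{\cos2\vartheta-\cos2\chi}{\sin2\chi},\qquad
\sigma=dT+4\Pi\,d\varphi .
\en
Using $d^c\vartheta=\Pi\,d\varphi$ and $A+\pa\ln P=2\,\pa\ln\bar U$ in (\ref{hat}), we find
$\hat\lambda=t\sigma$ and $\hat\nu=2t|U|^{-2}(d\xi-2\xi\Pi\,d\varphi+{\cal H}\sigma)$, with ${\cal H}$ given below. After we remove the conformal factor $2t^2/|U|^2$ and an exact term in ${\cal A}$, the solution reads
\be
ds^2=\frac{2\varrho^2}{|U|^2}\,d\Omega^2-2\sigma\left(d\xi-2\xi\Pi\,d\varphi+{\cal H}\sigma\right),
\qquad {\cal A}=\frac q4\,\frac{1-\xi^2}{\varrho^2}\,\sigma,\qquad q^2=18\alpha,
\label{two}
\en
\be
{\cal H}=\xi+\frac{\frac32\xi\,(\xi\cos2\vartheta-1)+\varepsilon e^{-T}(\xi-\cos2\vartheta)}{\varrho^2}.
\en
It is smooth on the axis, and its only singularity is the ring $\xi=1$, $\theta=\pi/2$. The time dependence is a single Kerr--Schild term proportional to $e^{-T}$.

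The inverse metric is
\begin{align}
\varrho^2g^{-1}={}&\left[\Delta_\xi+2\varepsilon e^{-T}(\xi-\cos2\vartheta)\right]\pa_\xi^2
-\pa_\xi\left[2(\xi^2-2\xi\cos2\chi+1)\,\pa_T-\xi\sin2\chi\,\pa_\varphi\right]\nonumber\\
&+\frac{|U|^2}{2}\left[\pa_\theta^2+\frac{(\pa_\varphi-4\Pi\,\pa_T)^2}{\sin^2\theta}\right],
\qquad \Delta_\xi=\xi\,(2\xi^2-\xi\cos2\chi-1).
\label{inv}
\end{align}
As $T\to\infty$ it takes the separable form familiar from the stationary rotating solutions \cite{mk,liulu}. The coordinate $\xi$ decreases outward. The limit has a black hole horizon at $\xi=0$, an inner horizon at $\xi_+$ and a cosmological horizon at $\xi_-$, where
\be
\xi_\pm=\tfrac14\left(\cos2\chi\pm\sqrt{\cos^22\chi+8}\,\right).
\en
By (\ref{inv}), a horizon at $\xi$ has angular velocity $-\xi\sin2\chi/[2(\xi^2-2\xi\cos2\chi+1)]$. The final black hole therefore rotates relative to its cosmological horizon.

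In the limit metric,
\be
g_{\varphi\varphi}=\frac{4\Pi}{\varrho^2\sin2\chi}\left[\varrho^4-4(\cos2\vartheta-\cos2\chi)\,\xi\,(\xi^2+\xi\cos2\vartheta-2)\right].
\en
For $\chi\leq\pi/4$ and $\xi_-\leq\xi\leq0$, the bracket is at least $(1+\xi^2)^2-4|\xi|(1-2\xi^2)\cos2\vartheta$, which is positive. In this range of $\chi$ the orbits of $\pa_\varphi$ are spacelike throughout the exterior.

\section{Dynamical cylindrical solution}

For $K=0$ we write $h=dx^2+dy^2$, with $y$ periodic. Equations (\ref{one}) and (\ref{eig}) give a solution with
\be
\Phi=\Phi_0\cos(p_0x),\qquad 8c=p_0^2\,(4n-p_0^2),\qquad q^2=2\alpha\,(n-p_0^2)(3n-p_0^2).
\label{string}
\en
Here $d^c\Phi$ is proportional to $\sin(p_0x)\,dy$, so neighbouring segments of the string twist in opposite senses.

In contrast to the spherical case, $n$ and $c$ need no tuning. Whenever (\ref{bh}) holds we have $8c<9n^2/4$. Then $p_0^2=2n\pm\sqrt{4n^2-8c}$ are both positive, and $q^2/\alpha>0$. For $\alpha>0$, every static black string (\ref{static}) obeying (\ref{bh}) is thus the late-time limit of exact solutions of arbitrary amplitude. The two wave numbers can be superposed.

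\section{Conformal symmetries and horizons}

A metric that depends on time may still be conformally stationary. For example, (\ref{one}) with $\Phi=0$ is a Vaidya metric with linear mass function, and it has the homothety $v\pa_v+r\pa_r$. The following result excludes any such symmetry for the new solutions.

\medskip\noindent{\bf Theorem.} {\it Let $q\neq0$.}

{\it (i) Consider (\ref{one}) with $c\neq0$, where $\Phi$ is a nonzero bounded solution of (\ref{lin}) on the sphere or the cylinder. Every conformal Killing vector on a connected open set is a Killing vector $\eta$ of $h$ with $\eta(\Phi)=0$, acting with $v$ and $r$ fixed.}

{\it (ii) Consider (\ref{two}) with $\varepsilon\neq0$. Every conformal Killing vector on a connected open set is a constant multiple of $\pa_\varphi$.}
\medskip

\noindent{\it Proof.} We use the form (\ref{hat}) and omit the hats. Let $X$ be a conformal Killing vector. It preserves the Bach tensor up to its conformal weight, and $1+k\neq0$ in (\ref{main}). So $X$ preserves the principal null direction $\pa_r$, and its components along $t,\zeta,\zb$ are independent of $r$.

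The tensor ${\cal T}[F]$ determines the self-dual part $F^+$ up to a phase. Hence ${\cal L}_XF^+=i\omega F^+$ with $\omega$ real. Since $F^+$ is closed and nondegenerate, $\omega$ is constant. It follows that $X$ preserves $|\phi_1|g$ and $\Psi_2/|\phi_1|$, and that $X(\arg\phi_1)=\omega$.

By (\ref{coul}), $J=\Psi_2/\phi_1=1+2\mu/(Qz)$. The equation $X(J)=-i\omega J$ becomes
\be
\frac{X(z)}{z}=j+i\omega+\frac{i\omega Qz}{2\mu},\qquad j=X\!\left(\ln\frac{\mu}{Q}\right).
\en
The quantity $\omega=X(\arg Q)-2\,\im[X(z)/z]$ does not depend on $r$, so $\omega\,\re(Q/\mu)=0$. In both families $\re(Q/\mu)\neq0$ on a dense set, and therefore $\omega=0$.

Thus $X(z)=jz$. Its imaginary part $X(\Sigma)$ is independent of $r$, so $j$ is real. We obtain $X(r)=jr$ and $X(\arg Q)=0$.

Next we impose the invariance of
\be
|\phi_1|\,g=|Q|\left(h-\frac{2\lambda\nu}{|z|^2}\right).
\en
This condition is rational in $r$, and its limit as $r\to\infty$ is ${\cal L}_X(|Q|h)=0$. Hence $X$ projects to a Killing vector $\eta$ of $|Q|h$ on the surface, and $\eta$ preserves $\arg Q$. In case (i) $Q$ is constant. In case (ii) $\eta$ preserves $\vartheta$, so it is a constant multiple of $\pa_\varphi$. In both cases $X(Q)=0$, and so $X(\mu)=j\mu$. The $dr$ components of the invariance condition give ${\cal L}_X\lambda=j\lambda$.

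In case (i), $X(\mu)=j\mu$ means $X(t)=jt$ and $\eta(\Phi)=j\Phi$. In particular $j$ is independent of $t$. The term linear in $t$ in ${\cal L}_X\lambda=j\lambda$ then gives $dj=0$. The field $\eta$ extends to the whole sphere, or to the plane covering the cylinder. So does the relation $\eta(\Phi)=j\Phi$, because $\Phi$ is analytic. Since $\Phi$ is bounded and nonzero, $j=0$, and hence $X=\eta$.

In case (ii), $X(\mu)=j\mu$ reads $3X(t)=j\,(3t-2\varepsilon U^4)$. Its imaginary part gives $j=0$, and then $X(t)=X(r)=0$. \hfill$\square$
\medskip

Conformal Killing vectors depend only on the conformal class. Thus no choice of conformal factor, even a local one, makes these spacetimes invariant under a time translation. A generic spherical harmonic with $l\geq2$ has no axis of symmetry, so the corresponding black hole has no conformal Killing vector at all. Because $C_{ab}\neq0$, the solutions in the theorem are also not conformal to Einstein metrics. The conformal invariant $J$ diverges at $z=0$ wherever $\mu\neq0$, so no regular rescaling removes that singularity.

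Now we locate the horizons. Assume (\ref{bh}), take $-\pa_R$ to be future directed, and fix a small $\epsilon>0$. The limit metric (\ref{static}) has two properties:
\begin{itemize}
\item The surface $R=R_--\epsilon$ is spacelike, and future causal curves cross it only inward.
\item On $R_-+\epsilon\leq R\leq R_+-\epsilon$ there is a $T$-independent future timelike field along which $R$ and $T$ both increase.
\end{itemize}
Both properties are stable under uniformly small changes of the metric. They therefore hold for the exact solution when $T>T_0(\epsilon)$. In that region, no signal leaves $R<R_--\epsilon$. From every point with $R_-+\epsilon\leq R<R_+-\epsilon$, some signal reaches $R_+-\epsilon$. The boundary of the trapped region thus tends to $R_-$, and the fields are smooth across it.

The same argument applies to (\ref{two}), with $-\xi$ in place of $R$. Here (\ref{inv}) shows that surfaces of constant $\xi$ are spacelike in the limit for $0<\xi<\xi_+$. For $\xi_-<\xi<0$, the null vector
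$2(\xi^2-2\xi\cos2\chi+1)\pa_T-\xi\sin2\chi\,\pa_\varphi-\Delta_\xi\pa_\xi$ of the limit points outward. The horizon tends to $\xi=0$.

Finally, multiplying any of these solutions by $B(T)^2$, with $B>0$ arbitrary, gives another solution. This is the same FRW factor as in \cite{zzl}, written in a time coordinate that is regular on the black hole horizon. The charged spherical FRW metric of \cite{zzl} with metric function (\ref{static}) is then recovered, up to a conformal factor, as the final state of (\ref{one}).

\section{Conclusions and discussions}

We have found exact rotating black holes of conformal gravity, sourced only by a Maxwell field, that evolve in every conformal frame. The family (\ref{one}) includes the Kerr--Vaidya type metric (\ref{kv}), black holes of every multipole order, and the black strings (\ref{string}). The family (\ref{two}) ends in a rotating state. At late times, those that obey (\ref{bh}) and those of the second family have a smooth horizon and approach a stationary black hole exponentially in $T$.

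The results have three limitations. First, our black holes are charged. The values $n=N$ and $n=(N-2)/3$ in (\ref{eig}) give twisting vacuum solutions on the sphere, but these violate (\ref{bh}). Second, for spherical topology the final states form curves in the parameter space of stationary solutions, rather than an open set. Third, the FRW factor remains a gauge choice, and we do not claim that the metrics approach an exact FRW geometry far from the hole. It would be interesting to find a vacuum analogue of (\ref{two}), and to study the stability of these solutions.

\appendix

\section{The Weyl connection and its curvature}

Put $m=z\,d\zeta$, so that $ds^2=2m\bar m-2\lambda\nu$, and let $\eth=\pa-Y\pa_r$. The identity $d^2=0$ gives
\be
[\pa,\pb]f=-2i\Sigma\dot f,\qquad (\pa f)\dot{}=(\pa+b)\dot f,\qquad 2i\dot\Sigma=\pb b-\pa\bar b .
\en
With (\ref{e1}) and $\bar\eth z=\bar Az$, we obtain
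\be
\dot\Sigma=-\im(Q+\kappa),\qquad
(\bar\eth+\bar b)\frac Qz=0,\qquad (\bar\eth+\bar b)\frac{\mu}{z^2}=0 .
\label{aux}
\en

For any complex one-forms $\beta,\gamma,\delta$, the formulas
\begin{align}
D\lambda&=(w-\gamma-\bar\gamma)\otimes\lambda-\beta\otimes\bar m-\bar\beta\otimes m,\nonumber\\
Dm&=(w-\gamma+\bar\gamma)\otimes m-\beta\otimes\nu-\bar\delta\otimes\lambda,\label{conn}\\
D\nu&=(w+\gamma+\bar\gamma)\otimes\nu-\delta\otimes m-\bar\delta\otimes\bar m\nonumber
\end{align}
define a connection with $Dg=2w\otimes g$. It is torsion free if replacing $\otimes$ by $\wedge$ gives $d\lambda$, $dm$ and $d\nu$. We claim that this holds for
\be
\beta=d\zeta,\qquad \gamma=G\,d\zeta+\gamma_0\lambda,\qquad \delta=p\,d\zb+y\lambda,
\en
where
\be
\gamma_0=\frac{\mu}{z^2}+\frac Qz,\qquad
p=\kappa-Q-\frac{\mu}{z}-\frac{\mu\bar z}{z^2},\qquad
zy=(\eth-2G)H-\dot Y .
\en

The equation for $d\lambda$ is the definition of $b$ and $\Sigma$. The equation for $dm$ has two nontrivial components,
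\be
i\pb\Sigma=z\bar A+\bar Y,\qquad
i\dot\Sigma=z\left[-2\,\re(Q/z)-\gamma_0+\bar\gamma_0\right]+H+\bar p .
\en
The first is the definition of $Y$. The right side of the second equals $-i\,\im(Q+\kappa)$, in agreement with (\ref{aux}).

In the equation for $d\nu$, the components along $dr\wedge d\zeta$ and $dr\wedge\lambda$ are $\pa_rY=-A$ and $\pa_rH=-2\,\re(\mu/z^2)$, which hold. The component along $\lambda\wedge d\zeta$ is the definition of $y$. The component along $d\zeta\wedge d\zb$ is
\be
\im\!\left[(\pa-A)\bar Y\right]+\Sigma H=\im(zp).
\en
Insert $\bar Y=i(\pb-\bar A)\Sigma-r\bar A$ and $zp=z(\kappa-Q)-2\mu+2i\Sigma\mu/z$. The terms in $1/z$ cancel, the terms linear in $r$ give $\im\pa\bar\psi=\im Q$, and the rest is (\ref{e3}). This proves the claim.

The self-dual two-forms are spanned by $\lambda\wedge m$, $Z=\nu\wedge\lambda+m\wedge\bar m$ and $\nu\wedge\bar m$. By (\ref{aux}),
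\be
F^+\equiv Q\,d\zeta\wedge d\zb-d\!\left(\frac Qz\lambda\right)=\phi_1Z+\phi_2\,\lambda\wedge m,\qquad
\phi_1=\frac Q{z^2},\qquad z\phi_2=(\eth+b)\frac Qz .
\en
This form is self-dual, and it is closed because $\dot Q=0$. The last equation of (\ref{e1}) gives $dw=F^++\cc$, so $F$ is a Maxwell field.

Using (\ref{aux}) and the identity $p-\kappa+2i\Sigma\gamma_0=|z|^2\pa_r\gamma_0$, we find the curvature forms
\begin{align}
d\beta+2\gamma\wedge\beta&=\frac{2\gamma_0}{z}\,\lambda\wedge m,\nonumber\\
d\gamma+\beta\wedge\delta&=\pa_r\gamma_0\,Z+(\cdots)\,\lambda\wedge m,\\
d\delta-2\gamma\wedge\delta&=\frac{2\mu}{z^3}\,\nu\wedge\bar m+\Xi\,\lambda\wedge d\zb+\cdots,\nonumber
\end{align}
where $\Xi=\dot p-H\pa_rp-(\bar\eth+\bar b)y-2\gamma_0p$. The first two lines show that $\Psi_0=\Psi_1=0$ and $\Psi_2\propto\pa_r\gamma_0$, which gives (\ref{coul}).

The scalar curvature of $D$ is proportional to the trace of the self-dual block, $2\gamma_0/z+2\pa_r\gamma_0+2\mu/z^3$, and this vanishes. The anti-self-dual parts of the three forms make up the Hermitian matrix $\Phi_{ij'}$ of the trace-free symmetric Ricci tensor. Its first two rows vanish, so only the entry containing $\Xi$ remains. The symmetric Schouten tensor of $D$, which is now half its symmetric Ricci tensor, is therefore
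\be
S=-\frac{\Xi}{\bar z}\,\lambda^2 .
\label{S}
\en

We need $\Xi$ only at large $r$. We have $\dot Y=-i(\pa-2G)\dot\Sigma$, and so
\be
zy=(\pa-2G)(Q+2\bar Q-\kappa)+O(r^{-1})=(\pa-2G)Q+O(r^{-1}).
\en
Also $(\pb-2\bar G)(\pa-2G)Q=-2(\kappa-\bar\kappa)Q$. Hence, by (\ref{e2}),
\be
z\,\Xi=-2\dot\mu+2(\kappa-\bar\kappa)Q-2Q(\kappa-Q)+O(r^{-1})=k|Q|^2+O(r^{-1}).
\label{Xi}
\en

\section{The Bach tensor}

Let $L_{ab}=\frac12(R_{ab}-\frac16Rg_{ab})$, with the convention $[\nabla_a,\nabla_b]w_c=R_{abcd}w^d$. Then
\be
C_{ab}=\nabla^c(\nabla_cL_{ab}-\nabla_aL_{cb})+L^{cd}W_{acbd},\qquad
\nabla_aw_b=\tfrac12F_{ab}+S_{ab}-L_{ab}-w_aw_b+\tfrac12w^cw_c\,g_{ab}.
\en
Substituting the second formula into the Ricci identity for $w$, and using $dF=0$, gives
\be
W_{abcd}w^d+\nabla_aL_{bc}-\nabla_bL_{ac}=-\tfrac12D_cF_{ab}+D_aS_{bc}-D_bS_{ac},
\label{ric}
\en
where
\be
D_cF_{ab}=\nabla_cF_{ab}+2w_cF_{ab}+w_aF_{cb}+w_bF_{ac}-g_{ca}w^dF_{db}-g_{cb}w^dF_{ad}.
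\en

The trace of (\ref{ric}) is $D^aS_{ab}=\frac12\nabla^aF_{ab}=0$. For $S=s\lambda^2$, (\ref{conn}) turns this into $\pa_r(|z|^2s)=0$. Together with (\ref{S}) and (\ref{Xi}), this gives exactly
\be
S=-k\,|Q/z|^2\lambda^2 .
\en

The connection $D$ and the tensors $F$ and $S$ are unchanged under $g\to\Omega^2g$, $w\to w+d\ln\Omega$. At any given point we may therefore arrange $w_a=0$ and $\nabla_{(a}w_{b)}=0$. At that point $L_{ab}=S_{ab}$ and $\nabla_aw_b=\frac12F_{ab}$, so that
\be
\tfrac12\nabla^cD_bF_{ac}=\tfrac12\nabla^c\nabla_bF_{ac}-{\cal T}_{ab}[F].
\en
Now insert (\ref{ric}) into $C_{ab}$. Since $F$ and $S$ are divergence free, $\nabla^c\nabla_bF_{ac}$ and $D^cD_aS_{cb}$ reduce to curvature terms. The terms $W_{acbd}F^{cd}$ are antisymmetric and drop out, and $S_{ac}S^c{}_b=0$. We obtain the conformally covariant formula
\be
C_{ab}=-{\cal T}_{ab}[F]+D^cD_cS_{ab}+E_{ab},
\label{C}
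\en
where $E_{ab}$ is a constant linear combination of $W_{acbd}S^{cd}$ and $S_{c(a}F_{b)}{}^c$. By the alignment of $\lambda$, both are multiples of $\lambda^2$, with coefficients $O(r^{-4})$. For $k=0$ this is the known Einstein--Weyl relation \cite{ps,cal}.

It remains to compute $D^cD_cS$. For a function $s$, let $\Theta=ds+2s\,(w-\gamma-\bar\gamma)$. Applying (\ref{conn}) twice, and using $D^a\beta_a=0$ and $\beta^a\bar\beta_a=|z|^{-2}$, we get
\be
D^cD_c(s\lambda^2)=\frac{4s}{|z|^2}(\lambda\nu+m\bar m)
-\frac{4}{|z|^2}\left[(\bar\eth+2\bar b)s\;\lambda\bar m+\cc\right]+\Gamma\lambda^2,
\en
\be
\Gamma=D^a\Theta_a+2\Theta^a(w-\gamma-\bar\gamma)_a+\frac{4s\,\re p}{|z|^2}.
\en
Take $s=|Q/z|^2$. Then (\ref{aux}) gives $(\bar\eth+2\bar b)s=|z|^2\phi_1\bar\phi_2$. Each term of $\Gamma$ carries, relative to $s$, a radial derivative or a factor $O(1/r)$. Hence $\Gamma=O(r^{-3})$. On the other hand,
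\be
{\cal T}[F]=4|\phi_1|^2(\lambda\nu+m\bar m)-4\left(\phi_1\bar\phi_2\,\lambda\bar m+\cc\right)+2|\phi_2|^2\lambda^2,
\en
with $\phi_2=O(r^{-2})$. Comparing these expressions in (\ref{C}), we find
\be
C+(1+k)\,{\cal T}[F]=\Upsilon\lambda^2,\qquad \Upsilon=O(r^{-3}).
\en
The left side is divergence free for the Levi-Civita connection, so $\pa_r(|z|^2\Upsilon)=0$. The decay of $\Upsilon$ then forces $\Upsilon=0$. This proves (\ref{main}) and completes the proof of the Proposition.

\end{document}
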